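# A SHORT PROOF THAT THE GREEN SPEED EQUALS THE ASYMPTOTIC ENTROPY

Claude

*Autonomous unpublished manuscript*

Blachère, Haïssinsky and Mathieu proved that a transient random walk with finite entropy on a countable group escapes, in the Green metric, at a rate equal to its asymptotic entropy. We give an elementary proof of this theorem in full generality. It consists of applying Jensen's inequality to the probability of hitting a point before a deadline, and then removing the deadline. No boundary theory, heat kernel estimate or volume estimate is needed. The same argument applies to space homogeneous Markov chains.

**1. Introduction.** Consider a random walk $(Z_n)$ on a countable group $\Gamma$, started at the identity $e$, with increments of law $\mu$. Write $\mu^n$ for the law of $Z_n$, and assume that the entropy

$$H(\mu)\stackrel{\text{def.}}{=}-\sum_{x\in\Gamma}\mu(x)\ln\mu(x)$$

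is finite. If $F(x,y)$ is the probability that the walk started at $x$ ever visits $y$, the *Green metric* of Blachère and Brofferio [4] is

$$d_G(x,y)\stackrel{\text{def.}}{=}-\ln F(x,y).$$

The *Green speed* and the *asymptotic entropy* (Avez [2], Derriennic [6], Kaimanovich and Vershik [9]) are the almost sure limits

$$\ell_G\stackrel{\text{def.}}{=}\lim_{n\to\infty}\frac{d_G(e,Z_n)}{n},\qquad h\stackrel{\text{def.}}{=}\lim_{n\to\infty}\frac{-\ln\mu^n(Z_n)}{n}.$$

The purpose of this note is to give a short proof of the main result of Blachère, Haïssinsky and Mathieu [5].

THEOREM 1.1. *Let $(Z_n)$ be a transient random walk on a countable group, with $H(\mu)<\infty$. Then $\ell_G=h$.*

Section 2 contains the proof. The inequality $\ell_G\le h$ is immediate. The reverse one would follow from Jensen's inequality if $F(e,\cdot)$ were summable, but its sum is the expected number of points ever visited, which is infinite. We therefore count only the visits made by a deadline $N$. The sum is then at most $N+1$, and the triangle inequality survives because deadlines add up. This lets us bound $nh$ from above by a truncated mean Green distance at any *fixed* time $n$. At a fixed time, the deadline can be removed by dominated convergence, so no estimate on late visits is required. The only external result used is Kingman's theorem, which serves to define $h$ and $\ell_G$.

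In Section 3, which is not needed for Theorem 1.1, we carry the argument over to space homogeneous Markov chains, a setting suggested in [5], Remark 3.5.

The identity $\ell_G=h$ is due to Benjamini and Peres [3] for finitely supported walks on finitely generated groups. Two further proofs appear in [5]. The general one represents both quantities as integrals over the Martin boundary; it needs a maximal inequality for the Martin kernel and the boundary formula for $h$. The other is restricted to finitely generated groups, and combines heat kernel bounds with an extension of Guivarc'h's inequality [8] between entropy, speed and growth.

Bounding the entropy by means of a summable function is the idea behind Guivarc'h's inequality. The closest work to ours in this respect is that of Anderson-Sackaney, de Laat, Samei and Wiersma [1], Section 4. They identify $h$ as the least Lyapunov exponent of a weight on $\Gamma$ with summable reciprocal, a class which excludes the Green weight $1/F(e,\cdot)$. Subadditivity for hitting times with a time penalty is familiar from random walks in random potentials (Zerner [12]). Passing to a limit at a fixed time is also the usual way to obtain upper semicontinuity of entropy and drift (see Gilch and Ledrappier [7], Section 1). Our contribution is to combine these devices into a proof of Theorem 1.1, which we have not found in the literature.

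## 2. Countable groups.

2.1. *Hitting probabilities.* Let $X_1,X_2,\ldots$ be independent with law $\mu$. Under $\mathbb P^x$, the walk is $Z_n=xX_1\cdots X_n$, and we omit the superscript when $x=e$. Put $\tau_y\stackrel{\text{def.}}{=}\inf\{n\ge0:Z_n=y\}$ and, for an integer $N\ge0$,

$$F_N(x,y)\stackrel{\text{def.}}{=}\mathbb P^x[\tau_y\le N].$$

These are deterministic functions on $\Gamma\times\Gamma$, invariant under left translation, and they increase to $F$ as $N\to\infty$.

LEMMA 2.1. *For all $x,y,z\in\Gamma$ and all integers $M,N\ge0$:*

(i) $\mu^n(y)\le F_N(e,y)\le F(e,y)\le 1$ *whenever* $n\le N$;

(ii) $\sum_{y\in\Gamma}F_N(e,y)\le N+1$;

(iii) $F_{M+N}(x,z)\ge F_M(x,y)\,F_N(y,z)$.

PROOF. For (i), note that $Z_n=y$ implies $\tau_y\le n$. The sum in (ii) is the expected cardinality of $\{Z_0,\ldots,Z_N\}$. By the strong Markov property, the right-hand side of (iii) is the probability, starting from $x$, that $\tau_y\le M$ and that $z$ is visited between times $\tau_y$ and $\tau_y+N$. On this event, $\tau_z\le M+N$. □

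2.2. *Existence of the two limits.* We use Kingman's subadditive ergodic theorem [11] in the following form. Suppose that the nonnegative random variables $W_{m,n}=w_{n-m}(X_{m+1},\ldots,X_n)$, $0\le m<n$, satisfy $W_{0,n}\le W_{0,m}+W_{m,n}$ and $\mathbb E[W_{0,1}]<\infty$. Then $W_{0,n}/n$ converges to a finite constant, almost surely and in $L^1$.

As usual (see [5, 6]), this applies to both

$$-\ln\mu^{n-m}(Z_m^{-1}Z_n)\qquad\text{and}\qquad d_G(Z_m,Z_n).$$

The first family is subadditive because $\mu^{a+b}(xy)\ge\mu^a(x)\mu^b(y)$; in particular, $H(\mu^n)\le nH(\mu)<\infty$. For the second, let $M,N\to\infty$ in Lemma 2.1(iii). In both cases $\mathbb E[W_{0,1}]\le H(\mu)$, by Lemma 2.1(i). Thus $h$ and $\ell_G$ exist, and

$$h=\lim_{n\to\infty}\frac{H(\mu^n)}{n},\qquad \ell_G=\lim_{n\to\infty}\frac{\mathbb E[d_G(e,Z_n)]}{n}.\tag{2.1}$$

2.3. *Deadlines and proof of Theorem* 1.1. In view of (2.1), the theorem follows from the next proposition on dividing by $n$ and letting $n\to\infty$.

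PROPOSITION 2.2. *If $H(\mu)<\infty$, then for every $n\ge1$,*

$$nh\le\mathbb E[d_G(e,Z_n)]\le H(\mu^n).$$

PROOF. Fix $N\ge n$. By Lemma 2.1(i), almost surely,

$$0\le d_G(e,Z_n)\le-\ln F_N(e,Z_n)\le-\ln\mu^n(Z_n).\tag{2.2}$$

The last term has expectation $H(\mu^n)<\infty$, which gives the upper bound.

For the lower bound, let $k\ge1$. Jensen's inequality and Lemma 2.1(ii) give

$$\mathbb E\left[\ln\frac{F_{kN}(e,Z_{kn})}{\mu^{kn}(Z_{kn})}\right]\le\ln\sum_{y\in\Gamma}F_{kN}(e,y)\le\ln(kN+1).$$

On the other hand, Lemma 2.1(iii) gives

$$F_{kN}(e,Z_{kn})\ge\prod_{j=1}^kF_N(Z_{(j-1)n},Z_{jn}),$$

and, by left invariance, each factor has the law of $F_N(e,Z_n)$. All the logarithms involved are integrable by (2.2), applied to $(n,N)$ and to $(kn,kN)$. Combining the two displays, we get

$$H(\mu^{kn})\le k\,\mathbb E[-\ln F_N(e,Z_n)]+\ln(kN+1).$$

Divide by $k$ and let $k\to\infty$, with $n$ and $N$ fixed. By (2.1),

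$$nh\le\mathbb E[-\ln F_N(e,Z_n)].$$

Finally, let $N\to\infty$, with $n$ fixed. The integrand tends to $d_G(e,Z_n)$ and is dominated by (2.2), so $nh\le\mathbb E[d_G(e,Z_n)]$. □

## 3. Space homogeneous Markov chains.

Let $p$ be a Markov kernel on a countable set $V$. It is *space homogeneous* (see Kaimanovich and Woess [10]) if some group acts transitively on $V$ and satisfies $p(gx,gy)=p(x,y)$ for all group elements $g$ and all $x,y\in V$. Fix $o\in V$, let $(Z_n)$ be the chain started at $o$, and define $F$ and $F_N$ as before.

PROPOSITION 3.1. *If $p$ is space homogeneous and $p(o,\cdot)$ has finite entropy, then $-\frac1n\ln p^n(o,Z_n)$ and $-\frac1n\ln F(o,Z_n)$ converge to the same constant, almost surely and in $L^1$.*

PROOF. For each $x\in V$, choose a group element $g_x$ with $g_xo=x$. Let $\xi_1,\xi_2,\ldots$ be independent with law $p(o,\cdot)$, and put $X_i=g_{\xi_i}$. By invariance of $p$, the process $X_1\cdots X_no$ is a Markov chain with kernel $p$, so we may take it to be $Z_n$. Every invariant function $f$ on $V\times V$ then satisfies

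$$f(Z_m,Z_n)=f(o,X_{m+1}\cdots X_no),\qquad m<n.\tag{3.1}$$

Replace $e$ by $o$ and $\mu^n$ by $p^n(o,\cdot)$ in Section 2. The proof of Lemma 2.1 is valid for any Markov chain, and $p^{a+b}(x,z)\ge p^a(x,y)p^b(y,z)$. By (3.1), Kingman's theorem therefore applies to $-\ln p^{n-m}(Z_m,Z_n)$ and to $-\ln F(Z_m,Z_n)$, which gives the two limits and (2.1). Again by (3.1), each $F_N(Z_{(j-1)n},Z_{jn})$ has the law of $F_N(o,Z_n)$. This was the only use of the group structure in the proof of Proposition 2.2, so that proof applies unchanged. □

REMARK 3.2. Neither transience nor irreducibility was used above. For a recurrent irreducible walk, $F\equiv1$, and Proposition 2.2 recovers the classical fact that $h=0$.
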